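\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{kprob}[theorem]{Kunen's Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\Borel}{\operatorname{Borel}}
\newcommand{\set}{\operatorname{\mathbf{set}}}
\newcommand{\wt}{\operatorname{\mathbf{wt}}}
\newenvironment{clpf}{\par\noindent{\em Proof of the claim:}\quad}{\par\medskip}

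\title[Invariant ccc ideals without Cohen reals]
{Invariant ccc ideals on $2^\omega$ without Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuum many pairwise orthogonal Maharam submeasures on
$2^\omega$ which are invariant under all continuous affine surjections. Their
null ideals are solutions to a problem of Kunen which have $G_\delta$ bases and
add no Cohen reals. We deduce that the problem has $2^{\cc}$ pairwise
orthogonal solutions, and that every ccc $\sigma$--ideal with a Borel basis is
a Borel image of a solution.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Ros{\l}anowski and Shelah \cite{RS97} showed that measure and category do not
account for all the ccc $\sigma$--ideals which respect the basic symmetries of
$2^\omega$. Their examples resemble category in one important respect: as they
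note at the end of their paper, the associated forcing notions add Cohen reals.
Here we give examples which resemble measure instead. The construction uses no
forcing, and the reader need not know the papers whose ideas it borrows.

The question settled in \cite{RS97} was the following.

\begin{kprob}[{\cite[Question 1.2]{Ku84}}]
Are the meager ideal $\cM$, the null ideal $\cN$ and $\cM\cap\cN$ the only
ideals on $2^\omega$ which are ccc, translation--invariant and
index--invariant?
\end{kprob}

We use these and some related terms as follows.

\begin{definition}
An {\em ideal\/} on a Polish space is a proper $\sigma$--ideal with a Borel
basis. Let $\cX$ be a finite abelian group with at least two elements.
\begin{enumerate}
\item An ideal is {\em ccc\/} if every disjoint family of Borel sets outside it
is countable. Ideals $\cI,\cJ$ are {\em orthogonal\/} if some member of $\cI$
has its complement in $\cJ$.
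\item For $A\subseteq\cX^\omega$ and an injection $\pi:\omega\to\omega$ put
$\pi_*(A)=\{x:x\circ\pi\in A\}$. An ideal on $\cX^\omega$ is {\em
index--invariant\/} if it is closed under all the operations $\pi_*$, and {\em
translation--invariant\/} if it is closed under all $A\mapsto A+v$. A ccc ideal
with both properties is a {\em Kunen ideal}.
\item A {\em tail set\/} is a set closed under changing finitely many
coordinates. An ideal obeys the {\em 0--1 law\/} if it contains each Borel tail
set or its complement.
\item An ideal $\cI$ on $\cX^\omega$ is {\em Borel on Borel\/} if
$\{y:B_y\in\cI\}$ is Borel whenever $Y$ is Polish and
$B\subseteq Y\times\cX^\omega$ is Borel.
\item A {\em Maharam submeasure\/} on a Polish space $K$ is a monotone
subadditive function $\nu:\Borel(K)\to[0,1]$ such that $\nu(K)=1$, and
$\nu(A_n)\to0$ whenever the sets $A_n$ decrease to $\emptyset$. Its {\em null
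ideal\/} consists of the subsets of Borel sets of submeasure $0$.
\end{enumerate}
\end{definition}

A translation--invariant ideal with the 0--1 law is maximal among the
trans\-la\-tion--invariant ideals, because countably many translates of any
Borel set outside it cover almost the whole space.

We prove the following, on $2^\omega$ and on every $\cX^\omega$ (see
\ref{main} and \ref{many} for the full statements).
\begin{enumerate}
\item[(A)] {\em There are $\cc$ pairwise orthogonal Kunen ideals, orthogonal to
$\cM$ and to $\cN$, which are null ideals of Maharam submeasures. They have
$G_\delta$ bases, they are Borel on Borel, they obey the 0--1 law, and their
quotient algebras are $\omega^\omega$--bounding. On $2^\omega$ the submeasures
are preserved by preimages under all continuous affine surjections.}
\item[(B)] {\em There are $2^{\cc}$ pairwise orthogonal Kunen ideals with the
0--1 law and with pairwise non-isomorphic quotient algebras. Every ccc ideal on
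$2^\omega$ is the image of a Kunen ideal under one fixed Borel map.}
\end{enumerate}
Both cardinals are the largest possible, since a Maharam submeasure is
determined by its values on clopen sets and an ideal by its Borel members.

Several earlier results bear on (A) and (B). The Kunen ideals of
\cite[\S4]{RS97} have $\Sigma^0_3$ bases, and the method behind them was
developed further in \cite{RS04}. By Kechris and Solecki \cite{KS95}, an
$F_\sigma$ basis leads back to the meager ideal, so $G_\delta$ is the least
complexity one can hope for. For translation--invariance alone, Zakrzewski
\cite{Za14} found uncountably many pairwise orthogonal ccc ideals, and
Michalski, Ra{\l}owski and \.Zeberski \cite[Theorem 28]{MRZ} found $\cc$
maximal ideals. By Shelah \cite{Sh94} and Farah and Zapletal \cite{FZ04}, a
Borel on Borel ccc ideal whose quotient adds no Cohen reals is the null ideal
of a Maharam submeasure. So any such Kunen ideal other than $\cN$ yields a
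Maharam submeasure which is not equivalent to a measure. The first submeasure
of this kind is due to Talagrand \cite{Ta08}. Its null ideal is
translation--invariant and orthogonal to $\cM$ and $\cN$ (see Selim
\cite{Se}). However, his construction and its extension by Perovi\'c and
Veli\v ckovi\'c \cite{PV18} depend on the order of the coordinates, and they do
not provide index--invariance. We know of no earlier Kunen ideal, other than
$\cN$, whose quotient adds no Cohen reals.

Sections 1--3 follow Talagrand's strategy. Sets with many holes and the
selection argument \ref{select} are due to Roberts \cite{Ro91}. Holes which are
large for an auxiliary submeasure, and the dichotomy in \ref{oneflat}, come
from Farah \cite{Fa04}. The hierarchy of levels, the weights that grow slowly
under cutting and the truncation argument are adapted from \cite{Ta08}. There
are three new ingredients. First, a hole is located by two {\em dimensions\/}
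instead of two positions in $\omega$, and this gives invariance. The price is
that a hole has to be large on infinitely many affine subspaces at once, which
we arrange by means of \ref{linear}(3) and \ref{allflats}. Second, holes are
defined by a well founded recursion, so no limit along an ultrafilter is
needed. Third, a parameter $S\subseteq\omega$ produces orthogonal examples. The
words ``creature'' and ``norm'' are taken from \cite{RS97}, though our objects
are different.

\medskip
\noindent{\bf Notation:} $[a,b)$ and $[a,\infty)$ are intervals of natural
numbers, and $[\omega]^\omega$ is the Polish space of infinite subsets of
$\omega$. We write $S\subseteq^*S'$ if $S\setminus S'$ is finite. A {\em
family\/} of creatures is a countable (possibly finite or empty) indexed
family; repetitions are allowed and are counted in sums.

\medskip
\noindent{\bf Basic Notation:} $\FF$ is a finite field with $q$ elements,
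$G=\FF^\omega$, and $\lambda$ is the Haar probability measure on $G$. The space
of continuous linear functionals on $G$ is denoted by $V$. The coordinate
functionals form a basis of $V$, so $G$ is the full algebraic dual of $V$. The
group of affine homeomorphisms of $G$ is denoted by $\Gamma$.

\section{Holes and creatures}

We begin with the notions which will replace initial segments of coordinates.

\begin{definition}\
\begin{enumerate}
\item Let $U$ be a finite dimensional subspace of $V$. A set $B\subseteq G$ is
{\em $U$--measurable\/} if the truth of ``$x\in B$'' depends only on
$\langle\chi(x):\chi\in U\rangle$. The {\em rank\/} $\rk(B)$ of a clopen set
$B$ is the least dimension of such a space $U$.
\item A {\em flat of codimension $r$\/} is a set
$F=\{x:(\forall l<r)(\chi_l(x)=c_l)\}$, where $\chi_0,\dots,\chi_{r-1}\in V$
are linearly independent and $c_l\in\FF$. The span of the $\chi_l$ is denoted
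by $V_F$. It consists of all the functionals which are constant on $F$.
\end{enumerate}
\end{definition}

Flats are non-empty and compact. The rank of a Boolean combination is at most
the sum of the ranks. If $F$ is a flat, $B$ is clopen and
$F\cap B\neq\emptyset$, then $F\cap B$ contains a flat of codimension at most
$\codim(F)+\rk(B)$. The group $\Gamma$ preserves ranks, flats, codimensions and
$\lambda$. We say that $\gamma\in\Gamma$ {\em fixes $U$\/} if
$\chi\circ\gamma=\chi$ for all $\chi\in U$. In this case $\gamma[B]=B$ for
every $U$--measurable $B$.

\begin{proposition}\label{linear}\
\begin{enumerate}
\item If $g:G\to G$ is a continuous affine surjection and $B$ is clopen, then
$g^{-1}[B]=\gamma^{-1}[B]$ for some $\gamma\in\Gamma$.
\item Let $U\subseteq V$ be a finite dimensional subspace. Suppose that each of
the sequences $\langle\xi_l:l<r\rangle$, $\langle\eta_l:l<r\rangle$ is linearly
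independent over $U$, and $c_l\in\FF$. Then some $\gamma\in\Gamma$ fixes $U$
and satisfies $\eta_l\circ\gamma=\xi_l+c_l$ for $l<r$.
\item Let $W\subseteq V$ be a subspace of infinite codimension, let
$P\subseteq\omega$ be infinite, and let $C_p$ (for $p\in P$) be clopen sets of
rank at most $D$. Then there is a clopen set $C$ with the following property.
For every finite dimensional subspace $U\subseteq W$ there are infinitely many
$p\in P$ such that $\gamma[C_p]=C$ for some $\gamma\in\Gamma$ fixing $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every isomorphism between finite dimensional subspaces of $V$ extends to an
automorphism of $V$. Every automorphism of $V$ has the form
$\chi\mapsto\chi\circ L$ for a linear $L\in\Gamma$. We use these facts in all
three parts.

1) Write $g(x)=L_0x+v$ and let $B$ be $U$--measurable. As $L_0$ is onto, the
map $\chi\mapsto\chi\circ L_0$ is injective. So there is a linear $L\in\Gamma$
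with $\chi\circ L=\chi\circ L_0$ for $\chi\in U$. Put $\gamma(x)=Lx+v$.

2) Take a linear $L\in\Gamma$ fixing $U$ with $\eta_l\circ L=\xi_l$. Take
$v\in G$ on which $U$ vanishes and such that $\eta_l(v)=c_l$. Put
$\gamma(x)=Lx+v$.

3) For a linear injection $e:\FF^D\to V$ and $R\subseteq\FF^D$ let
\[C(e,R)=\{x\in G:\langle e(u_l)(x):l<D\rangle\in R\},\]
where $u_0,\dots,u_{D-1}$ is the standard basis. Write $C_p=C(e_p,R_p)$.
Shrinking $P$ finitely many times we may assume that $R_p=R$ is constant, and
that for each $u\in\FF^D$ either
\begin{enumerate}
\item[(i)] $e_p(u)$ is the same element of $W$ for all $p\in P$, or
\item[(ii)] each element of $W$ equals $e_p(u)$ for only finitely many
$p\in P$.
\end{enumerate}
The vectors satisfying (i) form a subspace $K$. Since $W$ has infinite
codimension, there is a linear injection $e:\FF^D\to V$ which agrees with all
the $e_p$ on $K$ and satisfies $e^{-1}[W]=K$. Let $C=C(e,R)$.

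Given $U$, we may assume $e[K]\subseteq U$. The set $U$ is finite, so
$e_p^{-1}[U]=K=e^{-1}[U]$ for all but finitely many $p\in P$. For such $p$ the
formula $\chi+e(u)\mapsto\chi+e_p(u)$ (for $\chi\in U$, $u\in\FF^D$) defines an
isomorphism of $U+e[\FF^D]$ onto $U+e_p[\FF^D]$. Hence some $\gamma\in\Gamma$
fixes $U$ and satisfies $e(u)\circ\gamma=e_p(u)$ for all $u$. Then
$\gamma[C_p]=C$.
\end{proof}

\begin{proposition}\label{scales}
There are integers $0=m_0<n_1<m_1<n_2<\dots$ and clopen sets $Z_i$ (for
$i\in\omega$) such that
\begin{enumerate}
\item[(a)] $m_b=m_{b-1}+(1+b\,2^{b+2})\,n_b$ for $b\geq1$,
\item[(b)] $\rk(Z_i)\leq n_{i+1}$, and
$0<\lambda(Z_i\cap F)\leq2^{-i-2}\lambda(F)$ for every flat $F$ of codimension
at most $m_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $m_i$ is given. Let $\delta=2^{-i-3}$ and $n>m_i$. Choose
$R\subseteq\FF^n$ at random, taking each point independently with probability
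$\delta$. There are at most $q^{(n+1)m_i}$ affine subspaces $A\subseteq\FF^n$
of codimension $\leq m_i$, and each has at least $q^{n-m_i}$ points. By
Hoeffding's inequality, for each of them the condition
$0<|R\cap A|<2\delta|A|$ fails with probability at most
$2\exp(-2\delta^2q^{n-m_i})$. So for large $n$ some $R$ satisfies all these
conditions. Put $n_{i+1}=n$ and $Z_i=\{x:x{\restriction}n\in R\}$, and define
$m_{i+1}$ by (a). A flat $F$ of codimension $\leq m_i$ projects onto one of the
subspaces $A$, and then $\lambda(Z_i\cap F)/\lambda(F)=|R\cap A|/|A|$.
\end{proof}

We fix these objects, and we put $M_k=8^{k+3}$. A {\em window\/} is a non-empty
finite interval $[a,b)$. Until the end of Section 3 we also fix a set
$S\subseteq\omega$.

\begin{definition}\label{creature}
We define {\em creatures\/} and {\em holes\/} (for $S$). A creature $t$ has a
level in $\omega\cup\{\infty\}$, a clopen set $\set[t]$ and a weight
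$\wt[t]>0$. For a family $T$ of creatures we write
\[\set[T]=\bigcup_{t\in T}\set[t],\qquad\wt[T]=\sum_{t\in T}\wt[t].\]
A family {\em lives in\/} an interval if all its members do.
\begin{enumerate}
\item A {\em creature of level $\infty$\/} is a pair $t=(i,Z)$ such that
$i\in\omega\setminus S$, the set $Z$ is clopen, $\rk(Z)\leq n_{i+1}$, and
$\lambda(Z\cap F)\leq2^{-i-2}\lambda(F)$ for all flats $F$ of codimension
$\leq m_i$. We put $\set[t]=Z$ and $\wt[t]=2^{-i}$. This creature {\em lives
in\/} an interval $J$ if $i\in J$.
\item Let $k\in\omega$ and let $h$ be an integer, $1\leq h\leq M_k$. A {\em
creature of level $k$ and norm $h$\/} is a triple
$t=(k,h,\langle(J_l,H_l):l<2^h\rangle)$, where the $J_l$ are pairwise disjoint
windows listed from left to right and $H_l$ is a $k$--hole for $J_l$. We put
\[\set[t]=G\setminus\bigcup_{l<2^h}H_l,\qquad
\wt[t]=2^{-k}+8\Big(1-\frac h{M_k}\Big).\]
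This creature {\em lives in\/} $J$ if all its windows are included in $J$.
\item A {\em $k$--hole for the window $[a,b)$\/} is a clopen set $H$ with
$\rk(H)\leq n_b$ such that $H\cap F\not\subseteq\set[T]$ whenever
\begin{itemize}
\item $F$ is a flat of codimension $\leq m_a$, and
\item $T$ is a family of creatures of levels $>k$ which lives in $[a,b)$ and
has $\wt[T]<1$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{remark}
A creature of finite level has at least two windows. So if it lives in $[a,b)$,
then its windows are shorter than $[a,b)$. Thus \ref{creature} is a recursion
on the length of the window, carried out for all $k$ at once. The creatures of
level $\infty$ serve only to tell different sets $S$ apart.
\end{remark}

\begin{proposition}\label{basic}\
\begin{enumerate}
\item Each $\gamma\in\Gamma$ carries holes to holes and creatures to creatures,
preserving levels, windows and weights. The class of creatures living in an
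interval $J$ depends only on $S\cap J$.
\item If $i\in S$, then both $Z_i$ and $G\setminus Z_i$ are $k$--holes for
$[i,i+1)$, for every $k$.
\item A creature of level $k<\infty$ and of weight $<4$ has norm $>k+8$.
\item Let $t$ have level $k<\infty$ and norm $h$, and let $0\leq d<h$. Keeping
any $2^{h-d}$ of the pairs $(J_l,H_l)$ we get a creature $t'$ of level $k$ such
that
\[\set[t]\subseteq\set[t']\quad\text{and}\quad
\wt[t']\leq(1+d\,4^{-k-3})\wt[t].\]
\item If $T$ lives in $[0,b)$, $b\geq1$ and $\wt[T]<4$, then $T$ is finite and
$\rk(\set[T])\leq b\,2^{b+2}n_b$.
\item Let $T$ be as in (5), let $a<b$, let $F$ be a flat of codimension
$\leq m_a$, and let $\rk(B)\leq n_b$. If $(F\cap B)\setminus\set[T]$ is
non-empty, then it contains a flat of codimension $\leq m_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Use induction on the length of windows.

2) No creature lives in $[i,i+1)$, and by \ref{scales}(b) both sets meet every
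flat of codimension $\leq m_i$.

3) The norm exceeds $M_k/2$.

4) The weight increases by $8d/M_k=d\,4^{-k-3}2^{-k}$, and $\wt[t]\geq2^{-k}$.

5) If $t\in T$ has level $k<\infty$ and norm $h$, then $k<h<2^h\leq b$ by (3).
Hence every $t\in T$, whatever its level, satisfies $\wt[t]\geq2^{-b}$ and
$\rk(\set[t])\leq b\,n_b$. In particular $|T|<2^{b+2}$.

6) This follows from (5) and \ref{scales}(a).
\end{proof}

\begin{definition}\label{halves}
Let $t$ be a creature of weight $<4$. If its level is finite, then $t^-$ and
$t^+$ are obtained from $t$ by keeping the first and the second half of its
pairs, respectively. If its level is $\infty$, then $t^-=t^+=t$. For a family
$T$ of weight $<4$ and $b\in\omega$ we let
\begin{align*}
T^{<b}&=\langle t^-:t\in T\text{ and }t^-\text{ lives in }[0,b)\rangle,\\
T^{\geq b}&=\langle t^+:t\in T\text{ and }t^+\text{ lives in }[b,\infty)\rangle.
\end{align*}
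\end{definition}

For each $t$ and $b$, either $t^-$ lives in $[0,b)$ or $t^+$ lives in
$[b,\infty)$. So \ref{basic}(4) gives
\begin{equation}\label{split}\tag{$*$}
\set[T]\subseteq\set[T^{<b}]\cup\set[T^{\geq b}],\qquad
\wt[T^{<b}],\ \wt[T^{\geq b}]\leq2\wt[T].
\end{equation}

\begin{definition}\label{submeasure}
For $A\subseteq G$ and $k,a\in\omega$ let (with $\inf\emptyset=\infty$)
\begin{align*}
\nu_S(A)&=\min\big(1,\ \inf\{\wt[T]:A\subseteq\set[T]\}\big),\\
\psi_{k,a}(A)&=\inf\{\wt[T]:A\subseteq\set[T],\ T\text{ lives in }[a,\infty),
\text{ its levels are }>k\}.
\end{align*}
\end{definition}

These functions vanish at $\emptyset$, and they are monotone, countably
subadditive and $\Gamma$--invariant. Also $\nu_S\leq\psi_{k,a}$. For compact
$A$ it is enough to use finite families.

\section{Getting non-triviality}

In this section we show that light families cannot cover large flats. The
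creatures of the lowest level are avoided by entering one hole of each. The
other creatures are first cut into pieces which can be dealt with one interval
at a time.

\begin{theorem}\label{nocover}
If $F$ is a flat of codimension $\leq m_a$, the family $T$ lives in
$[a,\infty)$ and $\wt[T]<3$, then $F\not\subseteq\set[T]$. In particular
$\nu_S(G)=1$, and $\psi_{k,a}(F)\geq3$ for every $k$.
\end{theorem}

\begin{proof}
By compactness we may assume that $T$ is finite. The theorem is then the case
$k=0$ of \ref{induction} below.

\begin{claim}\label{select}
Given $N$ collections, each consisting of at least $N$ pairwise disjoint
windows, one can choose a window from each so that the chosen windows are
pairwise disjoint.
\end{claim}

\begin{clpf}
Among all the windows take one with the least right end, and choose it for a
collection to which it belongs. Delete the leftmost window from each of the
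other collections. What remains of them lies to the right of the chosen window,
so we may continue by induction.
\end{clpf}

\begin{claim}\label{induction}
Let $k\in\omega$, $a<b$, and let $F$ be a flat of codimension $\leq m_a$.
Suppose that $T$ is a finite family of creatures of levels $\geq k$ which lives
in $[a,b)$, and that $\wt[T]<4-2^{-k}$. Then $F\not\subseteq\set[T]$.
\end{claim}

\begin{clpf}
By induction on $n$ we prove this for all $k,a,b,F,T$ such that the finite
levels occurring in $T$ are smaller than $k+n$.

If $n=0$, then all members of $T$ have level $\infty$. Let $T_i$ consist of
those of the form $(i,Z)$, so $|T_i|<2^{i+2}$. Put $F_a=F$. If $F_i$ is a flat
of codimension $\leq m_i$, then
\[\lambda(F_i\cap\set[T_i])\leq|T_i|\,2^{-i-2}\lambda(F_i)<\lambda(F_i).\]
So by \ref{basic}(6) there is a flat
$F_{i+1}\subseteq F_i\setminus\set[T_i]$ of codimension $\leq m_{i+1}$. The
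flat $F_b$ is included in $F\setminus\set[T]$.

Now let $n>0$. Let $s$ be the number of members of $T$ of level $k$, so
$s<2^{k+2}$, and put $N=4s$. By \ref{basic}(3) each of these creatures has more
than $N$ windows. Apply \ref{select}, listing each of them four times. We
obtain four {\em selected\/} windows for each creature of level $k$, and all
$N$ selected windows are pairwise disjoint. Their ends divide $[a,b)$ into
consecutive intervals
\[I_l=[a_l,a_{l+1})\quad(l<r),\qquad a_0=a,\quad a_r=b,\quad
r\leq2N+1<2^{k+5}.\]
Each selected window is one of the $I_l$.

Suppose that $t\in T$ has finite level $j>k$ and norm $h$, so $h>k+8$. At most
$2N<2^{h-1}$ of its windows fail to be included in a single $I_l$. Hence some
$I_l$ includes at least $2^{h-k-6}$ of them. By \ref{basic}(4) there is a
creature $t'$ of level $j$ which lives in this $I_l$ and satisfies
$\set[t]\subseteq\set[t']$ and
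\[\wt[t']\leq\big(1+(k+6)4^{-k-4}\big)\wt[t]\leq(1+2^{-k-3})\wt[t].\]
If $t\in T$ has level $\infty$, put $t'=t$. Let $T_l$ be the family of those
$t'$ which live in $I_l$. Then
\[\sum_{l<r}\wt[T_l]<(1+2^{-k-3})(4-2^{-k})<4-2^{-k-1}.\]
So each creature of level $k$ has a selected window $I_l$ with $\wt[T_l]<1$.
Choose one such window for each of them, and call it {\em active}.

We build flats $F=F_0\supseteq F_1\supseteq\dots\supseteq F_r$ with
$\codim(F_l)\leq m_{a_l}$. Suppose $F_l$ is given. If $I_l$ is the active
window of a creature $t$, let $B_l$ be the hole of $t$ for $I_l$. Then
$F_l\cap B_l\not\subseteq\set[T_l]$ by the definition of a $k$--hole. If $I_l$
is not active, let $B_l=G$. Then the same conclusion holds by the inductive
hypothesis, applied with $k+1$. In both cases \ref{basic}(6) gives a flat
$F_{l+1}\subseteq(F_l\cap B_l)\setminus\set[T_l]$ of codimension
$\leq m_{a_{l+1}}$.

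The flat $F_r$ lies inside a hole of every member of $T$ of level $k$, and it
misses $\set[t']$ for every other $t\in T$. So
$F_r\subseteq F\setminus\set[T]$.
\end{clpf}
This completes the proof of the theorem.
\end{proof}

It follows that creatures living far to the right do not help in covering a set
of small rank.

\begin{proposition}\label{truncate}
Let $a<b$, let $F$ be a flat of codimension $\leq m_a$, and let
$\rk(B)\leq n_b$. If $F\cap B\subseteq\set[T]$ and $\wt[T]<1$, then
$F\cap B\subseteq\set[T^{<b}]$.
\end{proposition}

\begin{proof}
Otherwise, by \ref{basic}(6), the set $(F\cap B)\setminus\set[T^{<b}]$ contains
a flat of codimension $\leq m_b$. By \eqref{split} this flat is included in
$\set[T^{\geq b}]$, and $\wt[T^{\geq b}]<2$. This contradicts \ref{nocover}.
\end{proof}

\section{Getting exhaustivity}

The ccc will come from the next theorem. Its proof finds holes which are almost
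disjoint from the late terms of a given disjoint sequence.

\begin{theorem}\label{exhaustive}
If $E_0,E_1,\dots$ are pairwise disjoint clopen subsets of $G$, then
$\lim_i\nu_S(E_i)=0$.
\end{theorem}

\begin{proof}
Replace each $E_i$ by its preimage under $x\mapsto\langle x(2n):n\in\omega
\rangle$. By \ref{linear}(1) this does not change $\nu_S(E_i)$. So we may
assume that there is a subspace $W\subseteq V$ of infinite codimension such
that each $E_i$ is measurable with respect to a finite dimensional subspace of
$W$. Put $O_j=\bigcup_{i\leq j}E_i$ and
\[\delta(H)=\limsup_{i\to\infty}\nu_S(E_i\cap H).\]
The function $\delta$ is monotone and finitely subadditive. In the two claims
below $k,a\in\omega$ are fixed and $\psi=\psi_{k,a}$.

\begin{claim}\label{oneflat}
For every flat $F$ of codimension $\leq m_a$ and every $\eps>0$ there is a
clopen set $H\subseteq F$ with $\psi(H)\geq1$ and $\delta(H)\leq\eps$.
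\end{claim}

\begin{clpf}
If $\psi(F\cap O_p)\geq1$ for some $p$, take $H=F\cap O_p$; then $\delta(H)=0$.

Otherwise, for each $p$ choose a family $T_p$ witnessing
$\psi(F\cap O_p)<1$. Find an infinite set $P\subseteq\omega$ such that
$u_b=\lim_{p\in P}\wt[T_p^{<b}]$ exists for every $b$. The sequence $u_b$ is
non-decreasing and bounded by $2$. Fix $b_0>a$ such that $u_b-u_{b_0}<\eps$ for
all $b$, and let $C_p=\set[T_p^{<b_0}]$. Then $\psi(C_p)<2$, and by
\ref{basic}(5) the ranks of the sets $C_p$ are bounded.

Given $j$, take $b\geq b_0$ with $\rk(O_j)\leq n_b$. By \ref{truncate} we have
$F\cap O_j\subseteq\set[T_p^{<b}]$ for all $p\geq j$. As $T_p^{<b_0}$ is a
subfamily of $T_p^{<b}$, for all sufficiently large $p\in P$ we get
\[\psi\big((F\cap O_j)\setminus C_p\big)\leq
\wt[T_p^{<b}]-\wt[T_p^{<b_0}]<\eps.\]

Let $C$ be given by \ref{linear}(3) for the space $W+V_F$ and the sets $C_p$.
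For each $j$ there are arbitrarily large $p\in P$ such that some
$\gamma\in\Gamma$ maps $C_p$ onto $C$ and $F\cap O_j$ onto itself. Since $\psi$
is $\Gamma$--invariant,
\[\psi(C)<2\quad\text{and}\quad
\psi\big((F\cap O_j)\setminus C\big)<\eps\ \text{ for all }j.\]
Put $H=F\setminus C$. Then $\psi(H)\geq3-2$ by \ref{nocover}, and
$\delta(H)\leq\eps$ because $\nu_S\leq\psi$.
\end{clpf}

\begin{claim}\label{allflats}
For every flat $F_0$ of codimension $\leq m_a$ and every $\eps>0$ there is a
clopen set $H$ such that $\delta(H)\leq\eps$, and $\psi(H\cap F)\geq1$ for all
flats $F\subseteq F_0$ of codimension $\leq m_a$.
\end{claim}

\begin{clpf}
It suffices to consider flats $F$ of codimension exactly $m_a$, as every flat
of smaller codimension contains one. We use induction on
$r=m_a-\codim(F_0)$. The case $r=0$ is \ref{oneflat}, so let $r>0$.

Choose $\xi_0,\dots,\xi_{r-1}\in V$ linearly independent over $W+V_{F_0}$.
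Choose $v_0,\dots,v_{r-1}\in G$ on which $W+V_{F_0}$ vanishes and such that
$\xi_l(v_l)=1$ and $\xi_l(v_{l'})=0$ for $l\neq l'$. Let $Q$ be the span of the
$v_l$, so $|Q|=q^r$. The flat
\[F^*=\{x\in F_0:(\forall l<r)(\xi_l(x)=0)\}\]
has codimension $m_a$. By \ref{oneflat} there is a clopen $H^*\subseteq F^*$
with $\psi(H^*)\geq1$ and $\delta(H^*)\leq\eps/(2q^r)$. Put $H_0=H^*+Q$.
Translations by elements of $Q$ preserve $\nu_S$ and each $E_i$, so
$\delta(H_0)\leq\eps/2$.

Take a finite dimensional space $U'$ which contains $V_{F_0}$ and the $\xi_l$,
and for which $H_0$ is $U'$--measurable. Let $U$ consist of the members of $U'$
which vanish on $Q$. Then $V_{F_0}\subseteq U$, the $\xi_l$ are independent
over $U$, and together with $U$ they span $U'$. Moreover $H_0$ is
$U$--measurable. Indeed, if $x$ and $x'$ agree on $U$, then $x+v$ and $x'$
agree on $U'$ for a suitable $v\in Q$, and $H_0+v=H_0$.

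For $\chi\in U\setminus V_{F_0}$ and $c\in\FF$ the set
$F_{\chi,c}=\{x\in F_0:\chi(x)=c\}$ is a flat of codimension $\codim(F_0)+1$.
There are finitely many pairs $(\chi,c)$. By the inductive hypothesis we can
choose sets $H_{\chi,c}$ as in the claim for the flats $F_{\chi,c}$, with
$\sum_{\chi,c}\delta(H_{\chi,c})\leq\eps/2$. Let $H$ be the union of $H_0$ and
all the $H_{\chi,c}$. Then $\delta(H)\leq\eps$.

Let $F\subseteq F_0$ be a flat of codimension $m_a$. If some
$\chi\in U\setminus V_{F_0}$ is constant on $F$, then $F\subseteq F_{\chi,c}$
for some $c$, and $\psi(H_{\chi,c}\cap F)\geq1$. Otherwise
$V_F\cap U=V_{F_0}$. In this case
\[F=\{x\in F_0:(\forall l<r)(\eta_l(x)=c_l)\}\]
for some $c_l\in\FF$ and some $\eta_l$ which are linearly independent over $U$.
By \ref{linear}(2) there is $\gamma\in\Gamma$ which fixes $U$ and maps $F^*$
onto $F$. Since $\gamma[H_0]=H_0$, we get
$\psi(H_0\cap F)=\psi(H_0\cap F^*)\geq\psi(H^*)\geq1$.
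\end{clpf}

The set $H$ given by \ref{allflats} for $F_0=G$ is a $k$--hole for $[a,b)$ as
soon as $b>a$ and $n_b\geq\rk(H)$. Now fix $k$ and $\eps>0$. Applying this
$2^{M_k}$ times, we find consecutive windows $J_l$ and $k$--holes $H_l$ for
them with $\delta(H_l)\leq\eps$. They form a creature $t$ of level $k$ and norm
$M_k$, so $\wt[t]=2^{-k}$. Since
$E_i\subseteq\set[t]\cup\bigcup_l(E_i\cap H_l)$, we have
\[\limsup_{i\to\infty}\nu_S(E_i)\leq2^{-k}+2^{M_k}\eps.\]
Let first $\eps\to0$ and then $k\to\infty$.
\end{proof}

\begin{conclusion}\label{maharam}
The restriction of $\nu_S$ to the Borel sets is a Maharam submeasure. For each
Borel set $A$ there are clopen sets $C$ with $\nu_S(A\triangle C)$ arbitrarily
small. Moreover, $\nu_S(g^{-1}[A])=\nu_S(A)$ for every continuous affine
surjection $g:G\to G$.
\end{conclusion}

\begin{proof}
Let $\mathcal A$ be the algebra of all sets which can be approximated by clopen
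sets in this sense. Suppose that $A_n\in\mathcal A$ are pairwise disjoint and
$\eps>0$. Choose clopen $C_n$ with $\nu_S(A_n\triangle C_n)<\eps2^{-n-1}$. The
sets $E_n=C_n\setminus\bigcup_{j<n}C_j$ are pairwise disjoint, and
$A_n\subseteq E_n\cup\bigcup_{j\leq n}(A_j\triangle C_j)$. By \ref{exhaustive}
we get $\limsup_n\nu_S(A_n)\leq\eps$. Thus $\nu_S(A_n)\to0$.

Now let $B_n\in\mathcal A$ increase to $B$. Then
$\sup_{n'>n}\nu_S(B_{n'}\setminus B_n)\to0$, as otherwise we could extract a
disjoint sequence contradicting the previous paragraph. So along a subsequence
the successive differences have summable submeasures, and countable
subadditivity gives $\nu_S(B\setminus B_n)\to0$. Hence $\mathcal A$ is a
$\sigma$--algebra, and $\nu_S$ is a Maharam submeasure on the Borel sets.

The function $A\mapsto\nu_S(g^{-1}[A])$ is also a Maharam submeasure, and by
\ref{linear}(1) it agrees with $\nu_S$ on clopen sets. Maharam submeasures are
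continuous along monotone sequences, so by the monotone class theorem the two
agree on all Borel sets.
\end{proof}

\section{The ideals}

We first collect some standard facts; compare \cite[Chapter 39]{Fr} and
\cite{Se}.

\begin{proposition}\label{standard}
Let $K$ be a compact zero--dimensional metric space and let $Y$ be Polish.
\begin{enumerate}
\item If $\nu$ is a Maharam submeasure on $K$, then $\nu(A_n)\to0$ for every
disjoint sequence of Borel sets. The null ideal of $\nu$ is a ccc ideal with a
$G_\delta$ basis, and its quotient algebra is $\omega^\omega$--bounding.
\item Let $\nu_y$ (for $y\in Y$) be Maharam submeasures on $K$ such that
$y\mapsto\nu_y(C)$ is Borel for each clopen $C$. Then $y\mapsto\nu_y(B_y)$ is
Borel for each Borel $B\subseteq Y\times K$.
\item If in addition $\mu$ is a Maharam submeasure on $Y$, then
\[\theta(A)=\inf\big\{\eps>0:\mu(\{y:\nu_y(A)>\eps\})\leq\eps\big\}\]
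is a Maharam submeasure on $K$, and $\theta(A)=0$ if and only if $\nu_y(A)=0$
for $\mu$--almost all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) We have $\nu(A_n)\leq\nu(\bigcup_{j\geq n}A_j)\to0$, and the ccc follows.
Continuity makes $\nu$ countably subadditive. Consider the Borel sets $A$ for
which there are a closed $D\subseteq A$ and an open $O\supseteq A$ with
$\nu(O\setminus D)$ arbitrarily small. They form a $\sigma$--algebra containing
the clopen sets, and this yields the $G_\delta$ basis. By the ccc, a name for
an element of $\omega^\omega$ is given by a Borel function
$f:K\to\omega^\omega$. If $\nu(B)>0$, choose $f^*(n)$ with
$\nu(\{x:f(x)(n)>f^*(n)\})<2^{-n-2}\nu(B)$. Then $\{x\in B:f(x)\leq f^*\}$ has
positive submeasure.

2) This is clear for finite unions of sets of the form Borel $\times$ clopen.
Apply the monotone class theorem.

3) If $\nu_y(A\cup A')>\eps+\eps'$, then $\nu_y(A)>\eps$ or $\nu_y(A')>\eps'$.
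This gives subadditivity. If the sets $A_n$ decrease to $\emptyset$, then so do
the sets $\{y:\nu_y(A_n)>\eps\}$. This gives continuity. The rest is immediate.
\end{proof}

From now on $S$ varies. For $x\in G$ let $\hit(x)=\{i\in\omega:x\in Z_i\}$.

\begin{proposition}\label{hits}
Let $S,S'\subseteq\omega$.
\begin{enumerate}
\item $\hit(x)\subseteq^*S$ for $\nu_S$--almost all $x$.
\item If $S'\subseteq S$ is infinite, then $\hit(x)\cap S'$ is infinite for
$\nu_S$--almost all $x$.
\item $\hit(x)$ is finite for $\lambda$--almost all $x$.
\item There is a dense $G_\delta$ set which is $\nu_S$--null for all $S$.
\item If $S\triangle S'$ is finite, then $\nu_S$ and $\nu_{S'}$ have the same
null sets.
\item The map $S\mapsto\nu_S(A)$ is Borel for each Borel set $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) For $i\notin S$ the pair $(i,Z_i)$ is a creature, so
$\nu_S(Z_i)\leq2^{-i}$.

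2) By \ref{basic}(2), any $2^{M_k}$ of the sets $Z_i$ with $i\in S'$ are the
holes of a creature of weight $2^{-k}$. So for each $n$ the set
$G\setminus\bigcup\{Z_i:i\in S',\ i\geq n\}$ is $\nu_S$--null.

3) We have $\lambda(Z_i)\leq2^{-i-2}$.

4) Let $N_k=\bigcap\{Z_i:k\leq i<k+2^{M_k}\}$. If one of these indices $i$ is
not in $S$, then $\nu_S(N_k)\leq2^{-i}\leq2^{-k}$. If all are in $S$, then the
sets $G\setminus Z_i$ are the holes of a creature $t$ with $\set[t]=N_k$ and
$\wt[t]=2^{-k}$. So $\bigcap_n\bigcup_{k\geq n}N_k$ is always $\nu_S$--null.
Repeated use of \ref{scales}(b) and \ref{basic}(6) shows that $N_k$ meets every
flat of codimension $\leq m_k$. Hence each $\bigcup_{k\geq n}N_k$ is open and
dense.

5) Suppose $S\triangle S'\subseteq[0,b)$, and let $t$ be a creature for $S$
with $\wt[t]<2^{-b}$. Then $t^-$ does not live in $[0,b)$; see the proof of
\ref{basic}(5), which shows that $t^-$ would otherwise have level $k<b$ or be a
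pair $(i,Z)$ with $i<b$, giving $\wt[t]>2^{-b}$. So $t^+$ lives in
$[b,\infty)$, and by \ref{basic}(1) it is a creature for $S'$. Hence
$\nu_{S'}(A)\leq2\nu_S(A)$ whenever $\nu_S(A)<2^{-b}$, and symmetrically.

6) If $C$ is clopen, then $\nu_S(C)$ is computed with finite families. So by
\ref{basic}(1) each set $\{S:\nu_S(C)<r\}$ is open. Apply \ref{standard}(2).
\end{proof}

For submeasures the 0--1 law does not follow from invariance: consider
$\max(\nu_S,\nu_{S'})$. We have to go back to the creatures.

\begin{proposition}\label{zeroone}
If $A\subseteq G$ is a Borel tail set, then $\nu_S(A)=0$ or
$\nu_S(G\setminus A)=0$.
\end{proposition}

\begin{proof}
Suppose that both values exceed $3\eps>0$. By \ref{maharam} there are a clopen
set $C$ and a family $T$ with $A\triangle C\subseteq\set[T]$ and
$\wt[T]<\eps$. Take $b\geq1$ with $\rk(C)\leq n_b$, and put $D=\set[T^{<b}]$.
Then $\nu_S(D)<2\eps$. By \ref{basic}(5) and \ref{scales}(a), both $C$ and $D$
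are $U$--measurable for some $U$ of dimension $\leq m_b$.

If $C\subseteq D$, then $A\subseteq D\cup\set[T]$ and $\nu_S(A)<3\eps$. So
there is $x_0\in C\setminus D$. Likewise $G\setminus(C\cup D)$ is non-empty.
Being open, it contains a point $x_0+v$ such that $v$ has finite support. Let
$F$ be the flat of all points which agree with $x_0$ on $U$. Then
\[F\subseteq C\setminus D\quad\text{and}\quad
F+v\subseteq G\setminus(C\cup D).\]
For $x\in F$ we have $x\in A\Leftrightarrow x+v\in A$, so one of the points
$x$, $x+v$ lies in $(A\triangle C)\setminus D$. By \eqref{split} that point
lies in $\set[T^{\geq b}]$. Thus $F$ is covered by $T^{\geq b}$ together with
its translate by $-v$. This family lives in $[b,\infty)$ and has weight less
than $4\eps<3$, contrary to \ref{nocover}.
\end{proof}

\begin{conclusion}\label{main}
Let $\cX$ be a finite abelian group with at least two elements. There are
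Maharam submeasures $\nu^{\cX}_S$ on $\cX^\omega$ (for
$S\in[\omega]^\omega$), with null ideals $\cI_S$, such that the following
holds.
\begin{enumerate}
\item $\nu^{\cX}_S(A+v)=\nu^{\cX}_S(\pi_*(A))=\nu^{\cX}_S(A)$ for all Borel
$A$, all $v\in\cX^\omega$ and all injections $\pi:\omega\to\omega$. If $\cX$ is
a finite field (for instance $\cX=2$), then
$\nu^{\cX}_S(g^{-1}[A])=\nu^{\cX}_S(A)$ for all continuous affine surjections
$g:\cX^\omega\to\cX^\omega$.
\item $\cI_S$ is a Kunen ideal. It has a $G_\delta$ basis, it is Borel on Borel
and it obeys the 0--1 law. The algebra $\Borel(\cX^\omega)/\cI_S$ is
$\omega^\omega$--bounding, so it adds no Cohen reals.
\item $\cI_S$ is orthogonal to the meager ideal, and to the null ideal of every
Borel probability measure on $\cX^\omega$.
\item If $S\triangle S'$ is finite, then $\cI_S=\cI_{S'}$. Otherwise $\cI_S$
and $\cI_{S'}$ are orthogonal.
\end{enumerate}
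\end{conclusion}

\begin{proof}
Fix a homomorphism $\rho$ of $\cX$ onto the additive group of a finite field
$\FF$. If $\cX$ is a field, let $\rho$ be the identity. We write $\rho$ also
for the induced map $\cX^\omega\to G$. For $y\in G$ let $\lambda_y$ be the
product of the uniform measures on the sets $\rho^{-1}[\{y(n)\}]$. By
\ref{standard}(3),
\[\nu^{\cX}_S(A)=
\inf\big\{\eps>0:\nu_S(\{y:\lambda_y(A)>\eps\})\leq\eps\big\}\]
is a Maharam submeasure. Directly from the formula,
$\nu^{\cX}_S(\rho^{-1}[B])=\nu_S(B)$ for Borel $B\subseteq G$. In particular
$\nu^{\cX}_S=\nu_S$ if $\cX$ is a field.

For $x\in\cX^\omega$ put $\hit(x)=\hit(\rho(x))$. Then all of \ref{hits} holds
for the submeasures $\nu^{\cX}_S$. Clauses (1)--(4) are obtained by taking
preimages, as $\rho$ is continuous and open and carries Haar measure to Haar
measure. Clause (5) follows from \ref{standard}(3). Clause (6) holds because
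the infimum above may be taken over rational $\eps$.

1) Note that $\lambda_y(A+v)=\lambda_{y-\rho(v)}(A)$ and
$\lambda_y(\pi_*(A))=\lambda_{y\circ\pi}(A)$. Translations of $G$ and the maps
$y\mapsto y\circ\pi$ are continuous affine surjections, so \ref{maharam}
applies.

2) By (1) and \ref{standard}, only the 0--1 law remains. Let $A$ be a Borel
tail set. By Kolmogorov's theorem $\lambda_y(A)\in\{0,1\}$ for all $y$. By the
first identity in 1), $\{y:\lambda_y(A)=1\}$ is a tail set. Now use
\ref{zeroone}.

3) For the meager ideal use \ref{hits}(4). By \ref{hits}(2,3) the set
$B=\{x:\hit(x)\text{ is infinite}\}$ is Haar null, and its complement is in
$\cI_S$. Let $\mu$ be a Borel probability measure. By Fubini's theorem
$\mu(B+v)=0$ for Haar almost all $v$, and the complement of $B+v$ is in
$\cI_S$.

4) The first assertion is \ref{hits}(5). If, say, $S\setminus S'$ is infinite,
then by \ref{hits}(1,2) the set $\{x:\hit(x)\setminus S'\text{ is infinite}\}$
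is in $\cI_{S'}$, and its complement is in $\cI_S$.
\end{proof}

\section{Making the family as large as possible}

Since $\nu^{\cX}_S$ depends on $S$ in a Borel way, we may let $S$ be generic
for another ccc ideal. This leads to all the examples promised in (B). We keep
$\cX$ and the function $\hit$ from \ref{main}.

\begin{proposition}\label{integrate}
Let $\cJ$ be a ccc ideal on a Polish space $Y$, and let $y\mapsto S_y$ be a
Borel map from $Y$ to $[\omega]^\omega$. Let $\cI_{\cJ}$ be generated by the
Borel sets $A\subseteq\cX^\omega$ such that
$\{y:\nu^{\cX}_{S_y}(A)>0\}\in\cJ$.
\begin{enumerate}
\item $\cI_{\cJ}$ is a Kunen ideal orthogonal to the meager and the null ideal.
\item If $Y=[\omega]^\omega$, $S_y=y$ and $\cJ$ obeys the 0--1 law, then so
does $\cI_{\cJ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) By \ref{main}(1), $\cI_{\cJ}$ is a translation--invariant and
index--invariant ideal. Orthogonality follows from \ref{hits}(2--4), where the
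witnessing sets do not depend on $S$.

Suppose that $A_\alpha$ (for $\alpha<\omega_1$) are pairwise disjoint Borel
sets outside $\cI_{\cJ}$. We may assume that, for one $\eps>0$, none of the
Borel sets $B_\alpha=\{y:\nu^{\cX}_{S_y}(A_\alpha)>\eps\}$ is in $\cJ$. In the
complete ccc algebra $\Borel(Y)/\cJ$ the suprema
$\sup_{\alpha\geq\beta}[B_\alpha]$ decrease with $\beta$. So they are
eventually equal to some $c\neq0$, and each is the supremum of a countable
subfamily. Hence there are $\beta_0<\beta_1<\dots<\omega_1$ such that each of
the sets $\bigcup\{B_\alpha:\beta_n\leq\alpha<\beta_{n+1}\}$ represents $c$.
These sets have a common point $y$, and it belongs to infinitely many
$B_\alpha$. This contradicts \ref{standard}(1) for $\nu^{\cX}_{S_y}$.

2) Let $A$ be a Borel tail set and $B=\{S:A\notin\cI_S\}$. By \ref{main}(4),
$B$ is a Borel tail set. By \ref{main}(2), the complement of $B$ is
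$\{S:\cX^\omega\setminus A\notin\cI_S\}$. One of these two sets is in $\cJ$.
\end{proof}

\begin{conclusion}\label{many}
Let $\cX$ be a finite abelian group with at least two elements.
\begin{enumerate}
\item There are $2^{\cc}$ pairwise orthogonal Kunen ideals on $\cX^\omega$
which obey the 0--1 law, are orthogonal to the meager and the null ideal, and
have pairwise non-isomorphic quotient algebras.
\item There is a Borel map $\Phi:\cX^\omega\to2^\omega$ with the following
property. For every ccc ideal $\cJ$ on $2^\omega$ there is a Kunen ideal $\cI$
on $\cX^\omega$, orthogonal to the meager and the null ideal, such that
\[B\in\cJ\iff\Phi^{-1}[B]\in\cI\qquad\text{for all Borel }B\subseteq2^\omega.\]
If $\cJ$ is the null ideal of a Maharam submeasure, then so is $\cI$.
\end{enumerate}
\end{conclusion}

\begin{proof}
1) Let $\cU$ be a non-principal ultrafilter on $\omega$. We use the topology
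$\tau_{\cU}$ of Mathias forcing with $\cU$ (compare Louveau \cite{Lo76}). Its
basic open sets are
\[[s,A]=\{S\in[\omega]^\omega:s\subseteq S\subseteq s\cup A\},\]
where $s$ is finite, $A\in\cU$ and $s\subseteq[0,\min A)$. It refines the usual
topology. It is Baire: if the sets $[s_n,A_n]$ decrease and $|s_n|\to\infty$,
then $\bigcup_ns_n$ belongs to all of them. It is ccc, since basic sets with
the same $s$ intersect. So the Borel sets which are $\tau_{\cU}$--meager
generate a ccc ideal $\cJ_{\cU}$.

This ideal obeys the 0--1 law. Indeed, a non-meager Borel tail set is comeager
in some $[s,A]$. For any $[s',A']$, replacing $s$ by $s'$ is a homeomorphism of
$[s,A\cap A']$ onto $[s',A\cap A']$, so the set is comeager in the latter.
Therefore it is comeager.

Let $\cI^{\cU}$ be the ideal given by \ref{integrate}(2) for $\cJ_{\cU}$. For
$A\in\cU$ the set $\{S:S\subseteq^*A\}$ is open and dense in $\tau_{\cU}$. So
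by \ref{hits}(1,2), for $\cI^{\cU}$--almost all $x$ the set $\hit(x)$ is
infinite and $\hit(x)\subseteq^*A$. Distinct ultrafilters contain complementary
sets, so they give orthogonal ideals. There are $2^{\cc}$ non-principal
ultrafilters.

Finally, fix a Boolean algebra $\mathbb B$ of size $\leq\cc$. An ideal with
quotient isomorphic to $\mathbb B$ is generated by the kernel of a
$\sigma$--homomorphism $\Borel(\cX^\omega)\to\mathbb B$. Such a homomorphism is
determined by its values on the countably many clopen sets. So each isomorphism
type occurs at most $\cc$ times, and $2^{\cc}$ types occur among our ideals.

2) Identify $\omega$ with $2^{<\omega}$, and for $y\in2^\omega$ let $S_y$ be
the set of initial segments of $y$. These sets are almost disjoint. So for each
$x$ there is at most one $y$ such that $\hit(x)$ is infinite and
$\hit(x)\subseteq^*S_y$. Let $\Phi(x)$ be this $y$ if it exists, and the zero
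sequence otherwise. The relation between $x$ and $y$ is Borel, and injective
Borel images of Borel sets are Borel (the Lusin--Souslin theorem), so $\Phi$ is
Borel.

By \ref{hits}(1,2), $\Phi(x)=y$ for $\nu^{\cX}_{S_y}$--almost all $x$. Hence
\[\{y:\nu^{\cX}_{S_y}(\Phi^{-1}[B])>0\}=B\]
for every Borel $B$, and the ideal $\cI=\cI_{\cJ}$ of \ref{integrate} is as
required. The last assertion follows from \ref{standard}(3).
\end{proof}

\begin{remark}
In \ref{many}(2) the map $B\mapsto\Phi^{-1}[B]$ embeds $\Borel(2^\omega)/\cJ$
as a complete subalgebra of $\Borel(\cX^\omega)/\cI$. So Kunen's invariance
requirements do not limit which reals can be added by the quotient: any real
added by a ccc ideal is added by a Kunen ideal. The Fubini property is a
different matter, since by \cite{FZ04} it cannot be imposed on new definable
examples. We have not decided whether the algebras
$\Borel(\cX^\omega)/\cI_S$ of \ref{main} depend on $S$ up to isomorphism, nor
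whether they add random reals.
\end{remark}

\end{document}
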